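# Resolution Limit of the Dynamic Scaling Function at the Quasiperiodic Transition to Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a method that extracts arbitrarily many steps of the quasiperiodic scaling function from one noisy, detuned time series, with a proved error bound that is uniform over the steps. The method does not assume universality, and it needs neither the position nor the order of the critical point. For a record without drift we show that it is optimal: three explicit conditions, on record length, noise and detuning, are necessary and sufficient for a given level to be measurable. When the noise is small, the same criterion holds with drift.

## 1 Introduction

The scaling function lists the ratios by which the segments of an attractor shrink from one level of its construction to the next [1]. It keeps the time ordering that averages such as the $f(\alpha)$ spectrum discard, so it gives a more demanding test of universality. It is also harder to measure, because each of its steps is a ratio of two small distances.

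Belmonte *et al.* [2] reduced the noise in these distances by averaging over the cycles of a periodic orbit. Christos and Gherghetta [3] designed variants of the scaling function that tolerate noise better. Mainieri [4] showed numerically that averaging does not cure errors in the control parameters. The work closest to ours is that of Mainieri and Ecke [5]. They fitted splines to two convection data sets, interpolated between the fitted maps, and obtained five steps within 10% of the universal values. They also warned that at finer scales the answer would be set by the spline rather than by the data. We know of no later extraction with more steps, and of no method with a proved error bound.

The theory has advanced much further. Smooth critical circle maps with the same odd criticality and the same rotation number of bounded type are now known to be smoothly conjugate [6, 7]. These theorems concern exactly known maps and do not say what a finite record can reveal. The fast convergence of modern averaging methods for quasiperiodic data [8] relies on a smooth conjugacy to a rotation, which is lost at the transition.

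How many steps, then, can a record determine? Suppose it has $N$ points, noise of size $\varepsilon$, and a rotation number that misses its target by $\gamma$. Let $Q_n$ be the $n$-th close return time and $E_n$ the mean square distance between orbit points $Q_n$ iterations apart. We prove that, without drift, all the steps at level $n$ can be measured with vanishing error if and only if

$$
\frac{N}{Q_n}\to\infty,\qquad \frac{NE_n}{\varepsilon^2}\to\infty,\qquad \gamma Q_n^2\to0 . \tag{1}
$$

No logarithmic factors are lost. The noise condition involves the mean square segment rather than the smallest one, so segments far below the noise can be measured. At a fixed noise level, a sufficiently well tuned record gives $N^b$ steps for any $b<1/2$, with an error that decreases as a power of $N$.

Section 2 defines the scaling function and derives the geometric estimates we need. Section 3 describes the record and the effect of detuning and drift. Section 4 gives the method, its error bound, and the matching impossibility result. We conclude in section 5. All the results are analytical.

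## 2 Scaling functions

Fix an irrational $\rho\in(0,1)$ whose continued fraction has bounded entries, for example one with a golden-mean tail. Let $P_k/Q_k$ be its approximants, starting from $P_{-1}=Q_0=1$ and $Q_{-1}=P_0=0$. The offset $\delta_k=Q_k\rho-P_k$ has sign $(-1)^k$. We write $\|\theta\|$ for the distance from $\theta$ to the integers.

The constants in $\lesssim$, $\asymp$ and $O(\cdot)$, and those called $C$, depend only on $\rho$ and on the number $K$ introduced below. We use the standard relations

$$
Q_k+Q_{k-1}\le Q_{k+1}\lesssim Q_k,\qquad |\delta_k|+|\delta_{k+1}|\le|\delta_{k-1}|,\qquad Q_k^{-1}\lesssim|\delta_k|\le Q_k^{-1}.
$$

Also, $\|j\rho\|\ge|\delta_{k-1}|$ for $0<j<Q_k$. Any $j$ consecutive points of an orbit of the rotation by $\rho$ are $\gtrsim1/j$ apart, and they come within $C/j$ of every point of the circle.

Let $f$ be the lift of an orientation-preserving circle homeomorphism with critical point $c_0$, and put $r(x)=\|x-c_0\|$. We say that $f$ belongs to the class $\mathcal C(K)$ if it meets two conditions. First, $f$ is $C^3$ away from the critical point, and for some exponent $z\in[1+1/K,K]$,

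$$
f'\ge r^{z-1}/K,\qquad |d^if/dx^i|\le Kr^{z-i}\quad(i=1,2,3). \tag{2}
$$

Second, $f(h(\theta))=h(\theta+\rho)$, where $h$ is the lift of an orientation-preserving circle homeomorphism with $h(0)=c_0$ and

$$
\frac1K\le\frac{h(\theta+u)-h(\theta)}{h(\theta)-h(\theta-u)}\le K\qquad\text{for all }\theta\text{ and all }u>0. \tag{3}
$$

We call $\theta$ the phase of the point $h(\theta)$.

By the Herman–Świątek theorem, a $C^3$ circle homeomorphism with one power-law critical point and rotation number of bounded type has a conjugacy satisfying (3) for some $K$ [9, theorem 7.4]. Every such map with rotation number $\rho$ is therefore in some $\mathcal C(K)$. We do not assume that $z=3$ or that renormalization converges.

The close return distance at phase $\theta$ and its mean square are

$$
D_k(\theta)=|h(\theta+\delta_k)-h(\theta)|,\qquad E_k=\int_0^1D_k(\theta)^2\,d\theta .
$$

Note that $D_{-1}=1$. The mean of $D_k$ is $|\delta_k|$, so $E_k\gtrsim Q_k^{-2}$ for $k\ge0$.

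The segment $\Delta_s^{(k)}$ joins the points $c_s$ and $c_{s+Q_k}-P_k$, where $c_s=f^s(c_0)$. Its length is $D_k(s\rho)$. The steps of the scaling function at level $n$ are

$$
\sigma_s^{(n)}=\frac{|\Delta_s^{(n+1)}|}{|\Delta^{(n)}_{s\bmod Q_n}|},\qquad 0\le s<Q_{n+1}. \tag{4}
$$

For the golden mean this is equation (7) of [5]. We will estimate $|\Delta_s^{(k)}|$ for every integer $s$, so other ways of pairing the segments are covered too.

For a phase interval $I$ put $\mu(I)=|h(I)|$. By (3), each half of an interval carries between $1/(1+K)$ and $K/(1+K)$ of its measure. Repeated halving gives an exponent $a=a(K)\in(0,1]$ such that

$$
\left(\frac{|I|}{|I'|}\right)^{1/a}\lesssim\frac{\mu(I)}{\mu(I')}\lesssim\left(\frac{|I|}{|I'|}\right)^{a}\qquad\text{for } I\subset I'. \tag{5}
$$

In particular $r(h(\theta))\asymp\mu[0,\|\theta\|]$ and $D_{k-1}\asymp D_k$.

The first lemma says that a small error in phase is harmless, and that the critical point can be located from the lengths alone.

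**Lemma 1.** *Let $k\ge0$.*

*(a) If $|u_1|,|u_2|\le u/Q_k$ with $u\lesssim1$, then*
$$(-1)^k\big[h(\theta+\delta_k+u_2)-h(\theta+u_1)\big]=D_k(\theta)\,(1+O(u^a)).$$

*(b) The mean slope $R_k(\theta)=D_k(\theta+\rho)/D_k(\theta)$ satisfies*
$$R_k(\theta)\gtrsim(1+Q_k\|\theta\|)^{a(z-1)}R_k(0).$$

*Proof.* For (a), apply (5) to the two intervals swept by the endpoints, inside an interval of length $C/Q_k$ around $\theta$.

For (b), $R_k(\theta)$ is the mean of $f'$ over the segment. By (2) it is comparable to the largest value of $r^{z-1}$ on the segment, and hence to $\mu[0,\|\theta\|+1/Q_k]^{z-1}$. Now apply (5). ∎

The second lemma implies that the ratio of two small neighboring segments hardly changes along an orbit until the orbit passes close to the critical point. This is the principle behind Feigenbaum's and Sullivan's scaling functions [1, 10]. The lemma is a form of the usual Koebe estimates (compare [6, 9]), and we prove it to have constants that are uniform in $\mathcal C(K)$.

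**Lemma 2.** *Let $I_i=I_0+i\rho$ be phase intervals of length $\lambda$, and let $J_i=h(I_i)$. Suppose that $I_0,\dots,I_{j-1}$ are disjoint modulo 1 and at distance at least $\lambda$ from the integers. Let $F$ be the map $f^j:J_0\to J_j$, rescaled affinely to a map of $[0,1]$ onto itself. Then $F'\asymp1$ and $|F''|,|F'''|\lesssim1$. If $f$ is $C^4$ away from the critical point and (2) also holds for $i=4$, then $|F''''|\lesssim1$.*

*Proof.* For $i<j$, the function $r$ is comparable on $J_i$ to a constant $r_i$. Consider the intervals $I_i$ whose distance from the integers lies in $[2^l\lambda,2^{l+1}\lambda)$. Up to integer translations they are disjoint subsets of $X=[-2^{l+2}\lambda,2^{l+2}\lambda]$, and $r_i\asymp\mu(X)$. Their ratios $|J_i|/r_i$ therefore have bounded sum, and by (5) each is $\lesssim2^{-la}$. Summing over $l\ge0$ gives

$$
\sum_{i<j}(|J_i|/r_i)^2\lesssim1. \tag{6}
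$$

Put

$$\Phi(x,y)=\log\frac{f(y)-f(x)}{y-x}=\log\int_0^1f'(x+u(y-x))\,du .$$

By (2), $|\Phi_{xy}|\lesssim r_i^{-2}$ on $J_i\times J_i$. Integrating over a square gives

$$|\Phi(x,x)+\Phi(y,y)-2\Phi(x,y)|\lesssim(|J_i|/r_i)^2 .$$

We add these bounds along the orbit and use (6) to obtain

$$
F'(x)F'(y)\asymp\left(\frac{F(y)-F(x)}{y-x}\right)^2 .
$$

Given $x$, choose $y_1,y_2$ so that the three corresponding phases are at least $\lambda/4$ apart. By (5) the three difference quotients are $\asymp1$. The three products of derivatives are then $\asymp1$, and so $F'(x)\asymp1$. The same argument gives $(f^i)'\asymp|J_i|/|J_0|$ on $J_0$ for every $i\le j$.

The Schwarzian derivative satisfies $|\mathcal Sf|\lesssim r^{-2}$ and

$$\mathcal S(f^j)=\sum_{i<j}(\mathcal Sf\circ f^i)\,((f^i)')^2 .$$

Thus $|\mathcal SF|\lesssim1$ by (6). The function $p=(F')^{-1/2}\asymp1$ obeys $p''=-\tfrac12(\mathcal SF)p$. Hence $p''$ is bounded, and so are $p'$, $F''$ and $F'''$.

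Under the extra hypothesis, $|(\mathcal Sf)'|\lesssim r^{-3}$. Differentiate the sum above and use the bound $|(f^i)''|\lesssim|J_i|/|J_0|^2$ just proved. By (6) this bounds $(\mathcal SF)'$, and therefore $p'''$ and $F''''$. ∎

## 3 The experimental record

As in [5], we suppose that a Poincaré section has reduced the dynamics to a map of one angle. The angle is recorded together with its count of full turns. The perfectly tuned system is an unknown map $f\in\mathcal C(K)$. The actual states $x_t$ and measurements $y_t$ satisfy

$$
g_-(x_t)\le x_{t+1}\le g_+(x_t),\qquad y_t=x_t+\xi_t,\qquad 0\le t<N. \tag{7}
$$

Here $g_-\le g_+$ are unknown lifts of orientation-preserving circle homeomorphisms. Any drift or dynamical noise that stays between them is allowed. The measurement errors $\xi_t$ are independent of each other and of the states, with mean zero and variance at most $\varepsilon^2$. We may therefore regard the states as fixed.

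We measure the *detuning* $\gamma$ and the *drift* $w$ by rotation numbers:

$$
\gamma=\operatorname{rot}\max(f,g_+)-\operatorname{rot}\min(f,g_-),\qquad w=\operatorname{rot}g_+-\operatorname{rot}g_- .
$$

Thus $0\le w\le\gamma$. A fixed map, critical or not, has $w=0$. For the map $f+\Omega$, the detuning is the distance of its rotation number from $\rho$.

A detuned orbit gets out of phase with the ideal one, as Mainieri and Ecke observed [11]. The next lemma shows that, without drift, a change of frequency corrects this for all times up to a small error, even inside a mode-locked tongue.

**Lemma 3.** *Let $\omega=\operatorname{rot}g_-$ and $\theta_t=h^{-1}(x_0)+t\omega$. Then $|\omega-\rho|\le\gamma$ and*

$$
x_t=h(\theta_t+e_t),\qquad |e_t|\le\bar e:=C\sqrt\gamma+Nw .
$$

*Proof.* We use a basic property of a lift $G$ with rotation number $\omega'$. For integers $j$ and $p$, if $j\omega'-p\ne0$, then $G^j(\theta)-\theta-p$ has the sign of $j\omega'-p$ for every $\theta$.

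Conjugate $g_\pm$, $\max(f,g_+)$ and $\min(f,g_-)$ by $h$, and call the results $G_\pm$, $F_+$ and $F_-$. The phase of $x_t$ lies between $G_-^t(\theta_0)$ and $G_+^t(\theta_0)$. It is thus enough to prove, for $G=G_\pm$ with rotation number $\omega'$, that

$$
|G^t(\theta)-\theta-t\omega'|\lesssim\sqrt\gamma . \tag{8}
$$

Monotonicity of the rotation number gives $|\omega'-\rho|\le\gamma$.

Take $k\ge0$ with $\gamma Q_{k+1}<|\delta_{k+1}|$. Of the approximants of order $k$ and $k+1$, one, say $P/Q$, exceeds $\rho+\gamma$. Then $F_+^Q(\theta)<\theta+P$. The quantity $F_+^s(\theta)-\theta-s\rho$ is nondecreasing in $s$, so it lies in $[0,1/Q_k]$ for $0\le s\le Q_k$. The other approximant gives the corresponding bound for $F_-$. Since $F_-\le G\le F_+$ and $\gamma<Q_k^{-2}$,

$$|G^s(\theta)-\theta-s\omega'|\le2/Q_k\qquad(0\le s\le Q_k).$$

These points $s\omega'$ leave no gap longer than $C/Q_k$ on the circle. For any $t$ we can therefore choose $s,s'\in[0,Q_k]$ and integers $p,p'$ with $s\omega'+p<t\omega'<s'\omega'+p'$, the outer terms differing by $O(1/Q_k)$. The sign property gives $G^s(\theta)+p<G^t(\theta)<G^{s'}(\theta)+p'$. The left side of (8) is thus $O(1/Q_k)$.

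The largest admissible $k$ has $1/Q_k\lesssim\sqrt\gamma$. If $\gamma=0$, let $k\to\infty$. If no $k$ is admissible, then $\gamma\gtrsim1$, and (8) holds because its left side is at most 1. ∎

The quality of the record at level $n$ is summarized by

$$
\Lambda_n=\min\left\{\frac N{Q_n},\ \frac{NE_n}{\varepsilon^2},\ \frac1{\gamma Q_n^2},\ \frac1{NwQ_n}\right\}, \tag{9}
$$

where a term with zero denominator is infinite.

## 4 The extraction of circle map scaling functions

A very small segment cannot be measured directly. By Lemma 2, however, its ratio to its neighbor is repeated along a long stretch of the orbit, and that stretch contains larger segments. We measure the ratio over the whole stretch, weighting each segment by its length as estimated at the previous level. Multiplying the ratios gives the lengths at the new level. These in turn locate the critical point and the frequency well enough to continue.

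**The method.** The inputs are the record, $\rho$, the level $n$, and an integer $B$ that sets the accuracy. Let $m$ be the first level with $Q_m\ge BQ_n$, and put

$$
T=\lfloor N/2\rfloor,\qquad B_k=B\,2^{\lceil\sqrt{m-k}\,\rceil},\qquad L_k=\lfloor N/B_k^2\rfloor\qquad(0\le k\le m).
$$

Split the record into halves that start at $t_0=0$ and $t_0=T$. At the start of each half, mark off consecutive pieces of lengths $2L_0,\dots,2L_m$. The measured close returns are

$$
Y_k(t)=(-1)^k(y_{t+Q_k}-y_t-P_k),
$$

so that $Y_{-1}=1$. Let $T\omega_*$ be the average of $y_{t+T}-y_t$ over $T/2\le t<T$.

The two halves share a frequency estimate $\hat\omega$. Each half has its own length estimates $\hat D_k$, which are step functions on the circle, and its own estimate $\hat c$ of the critical phase. Start with $\hat\omega=\omega_*$, $\hat D_{-1}=1$ and $\hat c=0$. For $k=0,\dots,m$, write $\beta=B_k$ and $Q=Q_k$, and carry out the following four operations, the first three separately in each half.

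1. *Form towers.* For each integer $l$ with $|l|\le\beta^2$, put $v=\hat c+l/(\beta Q)$ and $v_i=v-i\rho$. Let $H$ be the first $i\ge1$ with $\|v_i-\hat c\|\le\beta/(2Q)$. The tower of $v$ is the union of the closed arcs of radius $1/(\beta Q)$ about $v_0,\dots,v_{H-1}$.

2. *Measure one ratio per tower.* Give each of the first $L_k$ times in piece $k$ the phase $\varphi_t=(t-t_0)\hat\omega$ and the weight $W_t=\hat D_{k-1}(\varphi_t)$. Summing over the times whose phase is in the tower, put
$$
\hat S=\frac{\sum W_tY_k(t)}{\sum W_tY_{k-1}(t)} . \tag{10}
$$
If either sum is not positive, put $\hat S=1$.

3. *Update the lengths and the critical phase.* Put $\hat D_k(\varphi)=\hat S\,\hat D_{k-1}(\varphi)$, using the first tower that contains $\varphi$. Replace $\hat c$ by a minimizer of $\hat D_k(\varphi+\rho)/\hat D_k(\varphi)$.

4. *Update the frequency.* Let $\hat c$ and $\hat c'$ be the critical phases from the first and second halves. Take $T\hat\omega$ to be the number closest to $T\omega_*$ that equals $\hat c-\hat c'$ modulo 1.

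At the end, estimate $|\Delta_s^{(k)}|$ by $\hat D_k(\hat c+s\rho)$, using the first half and its final $\hat c$. Substitution in (4) gives the estimates $\hat\sigma_s^{(n)}$.

The towers do cover the circle. Given $\varphi$, let $j\ge0$ be the first time at which $\|\varphi+j\rho-\hat c\|\le\beta/Q$, and choose $v$ within $1/(\beta Q)$ of $\varphi+j\rho$. For $\beta\ge2$ the points $v_1,\dots,v_j$ are more than $\beta/(2Q)$ from $\hat c$. So $H>j$, and $\varphi$ is in the arc about $v_j$.

**Theorem 1.** *Let $\kappa=13+2/a$. There are constants $B_*$ and $C$, depending only on $K$ and $\rho$, with the following property. If $f\in\mathcal C(K)$, $B\ge B_*$ and $\Lambda_n\ge B^\kappa$, then with probability at least $1-1/B$,*

$$
\left|\log\frac{\hat D_k(\hat c+s\rho)}{|\Delta_s^{(k)}|}\right|\le CB^{-a}\qquad\text{for all }0\le k\le n+1\text{ and all integers }s .
$$

*In particular, all $Q_{n+1}$ steps at level $n$ are obtained simultaneously with relative error $O(B^{-a})$.*

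*Proof.* We take $B$ large throughout.

*The margin at each level.* The function $E(u)=\int_0^1(h(\theta+u)-h(\theta))^2d\theta$ increases with $u>0$. Splitting an increment into $j$ positive parts gives $jE(u)\le E(ju)\le j^2E(u)$. Since $E_k=E(|\delta_k|)$, it follows that $\Lambda_m\gtrsim B^{-2}\Lambda_n$ and

$$\Lambda_k\gtrsim(Q_m/Q_k)\Lambda_m\gtrsim2^{(m-k)/2}B^{\kappa-2}.$$

The ratio $B_k/B$ grows more slowly than any exponential in $m-k$ and faster than any power. Hence

$$
\Lambda_k\ge B_k^{10+2/a},\qquad\sum_kB_k^{-p}\lesssim B^{-p}\quad(p=a,1,2). \tag{11}
$$

In particular $Q_k\le L_k$, so stage $k$ uses only measurements from piece $k$. That piece ends within $2N\sum_{j\le k}B_j^{-2}\le N/B_k\le T/2$ of $t_0$. Each stage therefore sees noise that is independent of $\omega_*$ and of all earlier stages. By (9) and (11) we also have

$$
Q_k\gamma+\bar e\lesssim\frac1{B_kQ_k}. \tag{12}
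$$

*The initial frequency.* Write $h(\theta)=\theta+u(\theta)$. The function $u$ is periodic, has oscillation at most 1, and is Hölder continuous with exponent $a$. Any $Q_m$ consecutive phases $\theta_t+e_t$ lie within $1/Q_m+Q_m\gamma+\bar e\lesssim1/B$ of $Q_m$ equally spaced points of the circle. The average of $u$ over them is thus $\int_0^1 u+O(B^{-a})$.

Cut the average defining $T\omega_*$ into such runs, with a remainder of relative size $O(Q_m/N)$. Its noiseless part is then $T\omega+O(B^{-a})$. Its variance is $\lesssim\varepsilon^2/N\le1/\Lambda_m$. By Chebyshev's inequality, $T|\omega_*-\omega|\le1/4$ except with probability $O(B^{-2})$.

*The induction.* In each half put $\vartheta=\theta_{t_0}$. We show that, outside events of small probability, the following hold before stage $k$:

$$
\sup_\varphi\left|\log\frac{\hat D_{k-1}(\varphi)}{D_{k-1}(\vartheta+\varphi)}\right|\le C_2\sum_{j<k}B_j^{-a}\le1, \tag{13}
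$$

$$
\|\vartheta+\hat c\|\le\frac{C_1}{Q_k},\qquad T|\hat\omega-\omega|\le\frac{6C_1}{Q_k}. \tag{14}
$$

The constants are chosen in order. First, by Lemma 1(b), take $C_1\ge1$ such that $R_k(\theta)\le\exp(4)R_k(0)$ implies $\|\theta\|\le C_1/Q_{k+1}$ for every $k$. The argument below then determines $C_2$. Last, take $B_*$ large enough for the second inequality in (13).

Both statements hold for $k=0$. Assume them before stage $k$, and condition on the data used so far.

*The true ratio is nearly constant on a tower.* Put $S=D_k/D_{k-1}$. Since $\|H\rho\|\le3\beta/(2Q)$, every tower has height $H\gtrsim Q/\beta$.

If $H\ge2$, then $\beta<Q$ and $H\lesssim Q/\beta$. The points $v_0,\dots,v_{H-1}$ are then $\gtrsim\beta/Q$ apart, so the arcs of the tower are disjoint. By (14), the phases $\vartheta+v_i$ with $1\le i<H$ are at least $\beta/(4Q)$ from the integers. Lemma 2 therefore applies to $f^i$ on a phase interval of length $\asymp\beta/Q$ centered at $\vartheta+v_i$.

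By (5), the two segments that define $S(\vartheta+v_i)$ occupy a fraction $O(\beta^{-a})$ of the image of this interval under $h$. On them $(f^i)'$ is constant up to a factor $1+O(\beta^{-a})$. Their images are the segments that define $S(\vartheta+v)$. Together with Lemma 1(a), which alone settles the case $H=1$, this gives

$$
S(\vartheta+\varphi)=S(\vartheta+v)\,(1+O(\beta^{-a}))\qquad\text{for all }\varphi\text{ in the tower of }v. \tag{15}
$$

*The systematic error.* For $t$ in piece $k$, (14) gives

$$|\theta_t-\vartheta-\varphi_t|\le(N/\beta)|\hat\omega-\omega|\lesssim1/(\beta Q).$$

For $j=k-1$ and $j=k$, the noiseless part of $Y_j(t)$ is

$$
(-1)^j\big[h(\theta_t+\delta_j+Q_j(\omega-\rho)+e_{t+Q_j})-h(\theta_t+e_t)\big].
$$

If $\varphi_t$ is in the arc about $v_i$, then by (12) and Lemma 1(a) this equals $D_j(\vartheta+v_i)(1+O(\beta^{-a}))$. By (13) it is also comparable to $W_t$. The noiseless parts of both sums in (10) are thus comparable to $V=\sum W_t^2$. By (15), their ratio is $S(\vartheta+v)(1+O(\beta^{-a}))$.

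*Every tower carries enough signal.* By (14), $|\hat\omega-\rho|\lesssim\gamma+1/(NQ)\lesssim1/(\Lambda_kQ^2)$. In any $C\beta Q$ consecutive iterations, the rotation by $\rho$ comes within $1/(2\beta Q)$ of every point. Over the same time the rotation by $\hat\omega$ departs from it by less than $1/(2\beta Q)$, by (11). Since $L_k\ge\beta^2Q$, each arc of the tower is visited $\gtrsim L_k/(\beta Q)$ times.

Because $H\gtrsim Q/\beta$, every phase $\theta$ is within $C\beta/Q$ of some $\vartheta+v_i$. For that $i$, (5) gives $D_k(\theta)\lesssim\beta^{1/a}D_k(\vartheta+v_i)$. Integrating over $\theta$,

$$
E_k\lesssim\frac{\beta^{1+2/a}}{Q}\sum_{i<H}D_k(\vartheta+v_i)^2 .
$$

Combining this with the number of visits, we find for every tower

$$
V\gtrsim\beta^{-4-2/a}NE_k\ge\beta^{-4-2/a}\Lambda_k\,\varepsilon^2\ge\beta^6\varepsilon^2. \tag{16}
$$

*The random error.* The noise in either sum of (10) has mean zero and variance at most $4\varepsilon^2V$. By Chebyshev's inequality and (16), it exceeds $\beta^{-a}V$ in size with probability $O(\beta^{-4})$. There are $O(\beta^2)$ sums in the two halves. So, except with probability $O(\beta^{-2})$, every tower has

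$$\hat S=S(\vartheta+v)(1+O(\beta^{-a})).$$

With (15), this proves (13) for the next stage.

*The critical phase and the frequency.* The function minimized in operation 3 is now within a factor $\exp(2)$ of $R_k(\vartheta+\varphi)$. Hence $R_k(\vartheta+\hat c)\le\exp(4)R_k(0)$, and $\|\vartheta+\hat c\|\le C_1/Q_{k+1}$.

The values of $\vartheta$ in the two halves differ by $T\omega$, so $\|\hat c-\hat c'-T\omega\|\le2C_1/Q_{k+1}$. If this bound is less than $1/4$, operation 4 selects the representative within $2C_1/Q_{k+1}$ of $T\omega$. Otherwise its error is at most $3/4\le6C_1/Q_{k+1}$. This proves (14) for the next stage.

By (11) the total probability of failure is $O(B^{-2})$, which is at most $1/B$. After stage $m$ we have $\|\vartheta+\hat c\|\lesssim1/(BQ_{n+1})$. The theorem now follows from (13) and Lemma 1(a). ∎

To show that no method can dispense with any of the conditions (1), we build a second map with different steps and almost the same data. This is Le Cam's two-point method [12]. The construction works near any sufficiently smooth map, including the critical sine map.

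**Theorem 2.** *Let $f\in\mathcal C(K)$ be $C^4$ away from its critical point and satisfy (2) also for $i=4$. For every $A\ge1$ there is an $\eta>0$, depending only on $A$, $K$ and $\rho$, with the following property. For each $n\ge2$ there is a map $\tilde f\in\mathcal C(2K)$ whose steps satisfy*

$$
|\log\tilde\sigma_s^{(n)}-\log\sigma_s^{(n)}|>2\eta\qquad(1\le s\le Q_{n-1}), \tag{17}
$$

*and for which the following hold.*

*(a) If $N\le AQ_n$, then $f$ and $\tilde f$ have a common orbit of length $N$.*

*(b) If $NE_n\le A\varepsilon^2$ and the noise is Gaussian with variance $\varepsilon^2$, then $f$ and $\tilde f$ have orbits whose records are within $1/2$ in total variation.*

*(c) For some $\Omega$, the maps $f+\Omega$ and $\tilde f+\Omega$ have a common periodic orbit, and each has detuning at most $1/(AQ_n^2)$.*

*In each case, any estimate of one of these $\log\sigma_s^{(n)}$ errs by more than $\eta$ with probability at least $1/4$ for one of the two maps.*

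*Proof.* Let $l$ be the first level with $Q_l\ge2AQ_{n+1}$, and put $H=Q_{l+5}\asymp AQ_n$. Let $U$ be the open arc of length $|\delta_{l+1}|$ centered at $\theta^*=Q_{n+1}\rho$. Let $I_0$ be the interval centered at $\theta^*$ with length

$$\lambda=\tfrac13\min_{1\le j\le2H+1}\|j\rho\|\asymp1/H .$$

Put $I_i=I_0+i\rho$ and $J_i=h(I_i)$.

By the choice of $\lambda$, the intervals $I_0,\dots,I_{H+1}$ are disjoint modulo 1 and at distance at least $\lambda$ from the integers. Those with $i\ge1$ contain no phase $s\rho$ with $0\le s\le Q_{n+1}$. Both $I_0$ and $I_H$ lie in $U$, because $3\lambda\le|\delta_{l+5}|\le|\delta_{l+1}|/4$.

By (3), the point $x^*=h(\theta^*)$ is at least $|J_0|/(1+K)$ from the ends of $J_0$. Fix a smooth bump function $\chi$ with $\chi(0)=1$ and compact support in $|x|<1/(1+K)$. For small $\tau>0$ put

$$
\psi_0(x)=x+\tau|J_0|\,\chi\big((x-x^*)/|J_0|\big).
$$

Define a circle diffeomorphism $\psi$ to be $f^i\circ\psi_0\circ f^{-i}$ on $J_i$ for $1\le i\le H$, and the identity elsewhere, including on $J_0$. By Lemma 2, after $J_i$ is rescaled to unit length, $\psi$ is within $O(\tau)$ of the identity in $C^3$.

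Let $\tilde f=\psi\circ f\circ\psi^{-1}$. It equals $f\circ\psi_0$ on $J_0$, equals $f\circ\psi^{-1}$ on $J_H$, and equals $f$ everywhere else. In particular, $\tilde f=f$ outside $h(U)$.

On $J_0$ and $J_H$, the distance $r$ is comparable to the length of the interval, with constants depending on $A$. The chain rule then gives (2) for $\tilde f$ with constant $2K$, provided $\tau$ is small in terms of $A$, $K$ and $\rho$. The conjugacy of $\tilde f$ is $\psi\circ h$, and $\psi'=1+O(\tau)$, so (3) also holds with constant $2K$.

The critical orbit of $\tilde f$ is $\psi(c_s)$. For $1\le s\le Q_{n-1}$, the points $c_s$ and $c_{s+Q_n}$ do not move. The point $c_{s+Q_{n+1}}=f^s(x^*)$ moves by $\asymp\tau|J_s|$, by Lemma 2. By (5) this is $\gtrsim\tau A^{-1/a}|\Delta_s^{(n+1)}|$, which gives (17).

For (a), the starting phases whose first $N$ iterates meet $U$ have measure at most $N|U|\le1/2$. Any other starting phase gives a common orbit.

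For (b), compare the orbits $x_t=h(\theta_0+t\rho)$ and $\psi(x_t)$. The relative entropy of their records is $\sum_t(\psi(x_t)-x_t)^2/(2\varepsilon^2)$. Since $\lambda\lesssim1/Q_n$, we have $|\psi(h(\theta))-h(\theta)|\lesssim\tau D_n(\theta)$. The average of the relative entropy over $\theta_0$ is thus $\lesssim\tau^2NE_n/\varepsilon^2\le\tau^2A$. For small $\tau$, some $\theta_0$ makes it at most $1/2$. Pinsker's inequality then bounds the total variation by $1/2$.

For (c), let $\theta_0$ be an endpoint of $U$ and put $x_0=h(\theta_0)$. By continuity, choose $\Omega$ with $(f+\Omega)^{Q_l}(x_0)=x_0+P_l$. Along this orbit, the increments of $h^{-1}(x_s)-\theta_0-s\rho$ have the sign of $\Omega$. This quantity therefore moves monotonically from $0$ to $-\delta_l$ in one period.

It follows that the $Q_l$ phases of the orbit are at least $|\delta_{l-1}|-|\delta_l|\ge|U|$ apart. One of them is an endpoint of $U$, so none is in $U$. The orbit is then also an orbit of $\tilde f+\Omega$. Both maps have rotation number $P_l/Q_l$, and so have detuning at most $Q_l^{-2}\le1/(AQ_n^2)$.

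Finally, by (17), the events that an estimate is within $\eta$ of the two true values are disjoint. When the two laws are within $1/2$ in total variation, these events cannot both have probability above $3/4$ under their respective laws. ∎

Together the two theorems give the criterion stated in the introduction.

**Corollary 1.** *Consider a sequence of levels and of records with length $N$, noise at most $\varepsilon$, detuning at most $\gamma$, and no drift. The steps can be estimated with a largest relative error that tends to zero in probability, uniformly over such records and over each class $\mathcal C(K)$, if and only if (1) holds. If $\varepsilon^2\lesssim Q_nE_n$, and in particular if $Q_n\le\varepsilon^{-2}$, the same is true with any drift $w\le\gamma$.*

Here $E_n$ depends on the map, so uniformity refers to maps with comparable $E_n$, and necessity is asserted at maps as smooth as those of Theorem 2.

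*Proof.* If (1) holds and $w=0$, then $\Lambda_n\to\infty$. Apply Theorem 1 with $B\to\infty$ slowly enough.

If (1) fails, then along a subsequence one case of Theorem 2 applies with a fixed $A$. The two maps in that theorem have comparable $E_n$, since $\psi'\asymp1$.

With drift, put $M=\min\{N/Q_n,1/(\gamma Q_n^2)\}$ and keep only the first $\lfloor Q_n\sqrt M\rfloor$ points. All four terms in (9) are then $\gtrsim\sqrt M$. ∎

So far universality has played no part. To see what the method gives when universality holds, we compare its output with the steps $\sigma^{(n)}_{*,s}$ of a reference map $f_*$, such as the critical sine map used in [5].

**Corollary 2.** *Let $f$ and $f_*$ be $C^3$ circle homeomorphisms, each with one cubic critical point and rotation number $\rho$. Fix $\varepsilon$ and $0<b<1/2$. Suppose $\gamma\le N^{-1}$ and $w\le N^{-3/2}$, and let $n$ be the last level with $Q_n\le N^b$. Then there is a $b'>0$ such that, with probability tending to one as $N\to\infty$,*

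$$
\max_{0\le s<Q_{n+1}}\big|\hat\sigma_s^{(n)}-\sigma^{(n)}_{*,s}\big|\le N^{-b'} .
$$

*Proof.* In this proof the constants may also depend on $\varepsilon$, $f$ and $f_*$. Since $E_n\gtrsim Q_n^{-2}$, we have $\Lambda_n\gtrsim N^{1/2-b}$. Theorem 1 therefore applies with $B$ a small power of $N$.

By the rigidity theorem of Guarino and de Melo [7], $f$ and $f_*$ are conjugate by a $C^{1+\nu}$ diffeomorphism for some $\nu>0$. This diffeomorphism matches their critical orbits. By (5), the two segments in (4) have comparable lengths and lie in an arc of length $O(Q_n^{-a})$. The diffeomorphism thus changes their ratio by $O(Q_n^{-a\nu})$. ∎

Table 1 compares the noise condition with those of the two elementary methods, for the cubic golden-mean case. The first two rows are order-of-magnitude estimates. Both methods must resolve the segment $\Delta_1^{(n)}$, whose length scales as $\alpha^{-3n}\approx Q_n^{-1.58}$, where $\alpha=1.2886$ is Shenker's constant [13]. The spline method of [5] is not listed, because no error rate is known for it.

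| method | condition on the noise | number of steps it allows |
|---|---|---|
| direct evaluation | $\varepsilon\ll Q_n^{-1.58}$ | $\varepsilon^{-0.63}$ |
| averaging over cycles | $\varepsilon\sqrt{Q_n/N}\ll Q_n^{-1.58}$ | $(N/\varepsilon^2)^{0.24}$ |
| Theorem 1 | $\varepsilon^2\ll NE_n$ | at least $(N/\varepsilon^2)^{1/2}$ |

Table 1: The scale at which noise limits the number of steps. The conditions on record length and tuning apply in addition.

## 5 Conclusions

How far beyond five steps can the scaling function be measured? For a single record without drift, it can be measured to every level that satisfies (1), and in the class $\mathcal C(K)$ no method goes further. The procedure uses close returns from the whole circle and fits no curve through the data, so it cannot inherit a universality class from an interpolating function. Careful tuning, which was stressed in [4, 5], is indeed necessary, and the required precision is $\gamma\ll Q_n^{-2}$.

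These results have limits. The criterion is sharp, but we have not optimized the exponent $\kappa$ or evaluated the constants, and we make no claim about how many steps an existing data set would yield. Theorem 2 concerns the finite-level steps that an experiment measures; stronger prior knowledge, such as a parametric form for the map, can evade it. We have also assumed a one-dimensional return map. Critical circles of two-dimensional dissipative maps need not be smoothly conjugate to one another [13], and they require a separate analysis. Finally, when $\varepsilon^2\gg Q_nE_n$ the drift condition in (9) is sufficient, but we do not know the sharp one.
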